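\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}\medskip}

\begin{document}

\title{Sharp neighbourhood complexity of graphs of bounded twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu(d,k)$ be the largest number of traces that neighbourhoods can leave on $k$ vertices of a graph of twin-width at most $d$. Bonnet, Foucaud, Lehtil\"a and Parreau [Eur. J. Comb. '24] determined it up to a constant factor when $k$ is large. We determine it up to an additive term $2^d$, for all $d$ and $k$. With $k_0=d+\lceil\log(d+2)\rceil$, we have $\nu(d,k)=2^k$ for $k\leqslant k_0$, and
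$$\nu(d,k)=2^{k_0}+(k-k_0)(d+2)2^d-\varepsilon(d,k),\qquad 0\leqslant\varepsilon(d,k)\leqslant 2^d,$$
for $k>k_0$. The error term vanishes for $d\leqslant1$ and is positive for infinitely many $d$. For every $d\geqslant 1$, the maximum VC dimension of a graph of twin-width at most $d$ is exactly $k_0$. We also answer the question of the same authors about balls of radius $r$: for fixed $r$ and $k\geqslant d^r$, the maximum number of traces is $2^{(1+o(1))d^r}k$ as $d\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines the rate at which the number of neighbourhoods on a vertex set can grow in a graph of given twin-width. We treat ordinary neighbourhoods first, and then balls of larger radius.

\paragraph{Twin-width.} Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1} introduced twin-width to measure how well a graph can be reduced to one vertex by merging vertices with similar neighbourhoods (see Section~\ref{sec:prelim}). It is bounded on classes of bounded clique-width and on proper minor-closed classes. When a suitable sequence of merges is given, first-order properties can be decided in linear time~\cite{tww1}.

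\paragraph{Neighbourhood complexity.} For $X\subseteq V(G)$, the sets $N(v)\cap X$ with $v\in V(G)$ are the \emph{$X$-neighbourhoods} of $G$. Let $\nu(d,k)$ be their maximum number when $|X|=k$ and $G$ has twin-width at most $d$. The set $X$ is \emph{shattered} if all its subsets are $X$-neighbourhoods, and the \emph{VC dimension} of $G$ is the largest size of a shattered set.

That $\nu(d,k)$ is linear in $k$ was proved in~\cite{kernels} and~\cite{Przy}, and also follows from~\cite{types}. Linearity has since been extended to classes of bounded merge-width~\cite{BG} and to all hereditary small classes~\cite{SZZ}. The best bounds for twin-width are due to Bonnet, Foucaud, Lehtil\"a and Parreau~\cite{BFLP}. They proved $\nu(d,k)\leqslant(d+2)2^{d+1}k$, and constructed graphs with about $d2^{d-2}k$ neighbourhoods for large $d$ and much larger $k$. This leaves a factor of about~$8$. At the other end of the range, Jacob and Pilipczuk~\cite{JP} showed that the incidence graph of all subsets of a $k$-element set has twin-width $k-\log k+O(1)$. For treewidth and pathwidth, exact bounds were recently found by Berthe, Foucaud, Lehtil\"a and Parreau~\cite{Berthe}.

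Let $G^r$ be the graph on $V(G)$ joining the vertices at distance at most $r$ in $G$. Define $\nu_r(d,k)$ like $\nu(d,k)$, but counting the $X$-neighbourhoods of $G^r$. It is linear in $k$, because the twin-width of $G^r$ is bounded in terms of $d$ and $r$~\cite{tww1}. Finding an essentially tight dependence on $d$ was posed as an open problem in~\cite{BFLP}, and recalled in~\cite{Berthe}. For proper minor-closed classes, the analogous quantity is polynomial in $r$~\cite{JR,Beaudou}.

\paragraph{Our results.} Throughout the paper, logarithms are in base $2$, and
$$m=\lceil\log(d+2)\rceil,\qquad k_0=d+m,\qquad
U(d,k)=\begin{cases}2^k&\text{if }k\leqslant k_0,\\ 2^{k_0}+(k-k_0)(d+2)2^d&\text{if }k>k_0.\end{cases}$$
We show in Sections~\ref{sec:upper} and~\ref{sec:lower} that, for all $d\geqslant0$ and $k\geqslant1$,
$$U(d,k)-2^d\leqslant\nu(d,k)\leqslant U(d,k).$$
In particular, $\nu(d,k)/k$ tends to exactly $(d+2)2^d$, for every $d$. The upper bound is attained when $k\leqslant k_0$ or $d\leqslant1$. One might expect it to be always attained, but we disprove this for every $d\geqslant2$ such that $d+2$ is a power of two. Together, these results give the exact maximum VC dimension.

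In Section~\ref{sec:balls} we prove that, for $d\geqslant3$, $r\geqslant 1$ and $D=d(d-2)^{r-1}$,
$$(2^D-1)\left\lfloor \frac kD\right\rfloor\leqslant\nu_r(d,k)\leqslant(2d+4)^r\,2^{\left(\frac d{d-2}\right)^2(d-1)^r}k.$$
The two exponents are asymptotically equal as $d\to\infty$, which answers the question of~\cite{BFLP}. The bounds also show that the dependence on $r$ is doubly exponential for every $d\geqslant4$.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. In a \emph{trigraph}, each pair of vertices is a \emph{black edge}, a \emph{red edge} or a \emph{non-edge}. The \emph{red degree} of a vertex is its number of red neighbours, and \emph{red distances} are measured in the graph of red edges. \emph{Contracting} two vertices $u,v$ replaces them by one vertex $w$. For any other vertex $z$, the pair $wz$ is black if $uz$ and $vz$ were both black, a non-edge if both were non-edges, and red otherwise.

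A partition $\mathcal P$ of the vertices of a graph $G$ defines a trigraph on its parts. Two parts form a black edge if $G$ has all edges between them, a non-edge if it has none, and a red edge otherwise. Merging two parts amounts to contracting them in this trigraph.

A \emph{$d$-sequence} of an $n$-vertex graph $G$ is a sequence of partitions $\mathcal P_1,\dots,\mathcal P_n$ of $V(G)$ in which all red degrees are at most $d$, where $\mathcal P_1$ consists of singletons and $\mathcal P_{t+1}$ arises from $\mathcal P_t$ by merging two parts. The \emph{twin-width} of $G$ is the least $d$ for which a $d$-sequence exists. The twin-width of a disjoint union is the maximum over its components.

The definition of $m$ gives $2^{m-1}\leqslant d+1<2^m$.

\section{Upper bound on the number of neighbourhoods}\label{sec:upper}

As in~\cite{BFLP}, we study the first contraction that brings two vertices of $X$ together. We count the neighbourhoods that distinguish these two vertices, as is done for merge-width in~\cite{BG}. The point is that each part supplies at most $2^d$ of them.

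\begin{theorem}\label{thm:upper}
For all $d\geqslant0$ and $k\geqslant2$, we have $\nu(d,k)\leqslant\nu(d,k-1)+(d+2)2^d$. Consequently, $\nu(d,k)\leqslant U(d,k)$ for all $k\geqslant1$.
\end{theorem}

\begin{proof}
Fix a graph $G$, a $d$-sequence of $G$, and a set $X$ of $k\geqslant2$ vertices. Let $\mathcal P$ be the last partition in which the vertices of $X$ lie in distinct parts. The next step merges two parts $Q_1,Q_2$, containing vertices $x_1,x_2\in X$ respectively, into a part $Q$. Let $P_1,\dots,P_q$ be the red neighbours of $Q$ after this step. They are parts of $\mathcal P$, and $q\leqslant d$.

Call a subset of $X$ \emph{split} if it contains exactly one of $x_1,x_2$. An $X$-neighbourhood that is not split is determined by its intersection with $X\setminus\{x_1\}$, so there are at most $\nu(d,k-1)$ of those. A vertex whose $X$-neighbourhood is split lies in $Q$ or in a red neighbour of $Q$, that is, in one of $Q_1,Q_2,P_1,\dots,P_q$.

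Let $P$ be one of these parts. Let $F(P)$ be the set of vertices of $X$ lying in $P$ or in a red neighbour of $P$ in $\mathcal P$. Then $|F(P)|\leqslant d+1$, and all vertices of $P$ have the same neighbourhood in $X\setminus F(P)$. Let $C(P)$ be the family of split sets whose intersection with $X\setminus F(P)$ is this common neighbourhood. It contains the split $X$-neighbourhoods of the vertices of $P$.

\begin{claim}\label{clm:cube}
We have $|C(P)|\leqslant2^d$. If equality holds, then $P$ contains a vertex of $X$, and if moreover $P\in\{Q_1,Q_2\}$, then $P$ has red degree exactly $d$ in $\mathcal P$.
\end{claim}
\claimproof
If $F(P)$ contains $x_1$ or $x_2$, then exactly half of the choices on $F(P)$ give a split set. Hence $|C(P)|=2^{|F(P)|-1}\leqslant2^d$.

Otherwise $P$ is some $P_j$, and neither $Q_1$ nor $Q_2$ is a red neighbour of $P$. The contraction then increases the red degree of $P$, which was therefore at most $d-1$. Thus $|F(P)|\leqslant d$ and $|C(P)|\leqslant2^d$.

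In both cases, equality requires the bound on $|F(P)|$ to be attained, which gives the second statement.~\smallqed

So at most $(d+2)2^d$ of the $X$-neighbourhoods are split, which proves the recurrence. The bound $U(d,k)$ follows by using $\nu(d,k)\leqslant2^k$ up to $k_0$, and the recurrence from there on.
\end{proof}

If $d+2=2^m$, then $U(d,k_0+1)=2^{k_0+1}$, so Theorem~\ref{thm:upper} leaves room for a shattered set of size $k_0+1$. Such a set would yield a partition of a hypercube into subcubes with a symmetry that we now show to be impossible.

\begin{proposition}\label{prop:strict}
If $d\geqslant2$ and $d+2$ is a power of two, then $\nu(d,k)<U(d,k)$ for every $k>k_0$.
\end{proposition}

\begin{proof}
By the recurrence, it suffices to treat $k=k_0+1$. Suppose that a set $X$ of this size is shattered, and keep the notation of the previous proof. There are $2^{k_0}=(d+2)2^d$ split sets. Hence $q=d$, and the $d+2$ families $C(P)$ have size $2^d$ and partition the split sets. By Claim~\ref{clm:cube}, each $P_j$ contains a vertex $z_j$ of $X$. Put $Z=\{z_1,\dots,z_d\}$ and $M=X\setminus(Z\cup\{x_1,x_2\})$, so that $|M|=m-1$.

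No red neighbour of $Q$ meets $M$, so all vertices of $Q$ have the same neighbourhood $M_0$ in $M$. There are $2^{d+1}$ split sets $S$ with $S\cap M=M_0$, and thus they are exactly the members of $C(Q_1)\cup C(Q_2)$. The other split sets are partitioned by $C(P_1),\dots,C(P_d)$.

Let $A_j=Z\setminus F(P_j)$ and $a_j=|A_j|$. Since red adjacency is symmetric, $z_\ell\in A_j$ if and only if $z_j\in A_\ell$. So $z_\ell$ belongs to exactly $a_\ell$ of the sets $A_j$.

\begin{claim}\label{clm:positive}
Some $a_j$ is positive.
\end{claim}
\claimproof
The part $Q_1$ has exactly $d$ red neighbours, all among $Q_2,P_1,\dots,P_d$, and symmetrically for $Q_2$. If $Q_1Q_2$ is not red, then each $P_j$ is a red neighbour of both. If $Q_1Q_2$ is red, then $Q_i$ misses exactly one part $P_{j_i}$. In that case $C(Q_i)$ consists of the split sets with $S\cap M=M_0$ in which the membership of $z_{j_i}$ is prescribed. As $C(Q_1)$ and $C(Q_2)$ are disjoint, $j_1=j_2$.

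Since $d\geqslant2$, in both cases some $P_j$ is a red neighbour of $Q_1$ and of $Q_2$. It has at most $d-2$ other red neighbours, so $a_j\geqslant1$.~\smallqed

Group the split sets $S$ with $S\cap M\neq M_0$ according to $S\setminus Z$, and call the groups \emph{fibres}. There are $2(2^{m-1}-1)=d$ fibres, each of size $2^d$. The family $C(P_j)$ contains either $0$ or $2^{d-a_j}$ sets of each fibre, so it meets exactly $2^{a_j}$ fibres. For a fibre $f$, let $J_f$ be the set of indices $j$ such that $C(P_j)$ meets $f$. Then $\sum_{j\in J_f}2^{-a_j}=1$.

Say that $j$ and $j'$ \emph{conflict} if some vertex of $A_j\cap A_{j'}$ is adjacent to all of one of $P_j,P_{j'}$ and to none of the other. Let $c_j$ be the number of indices in conflict with $j$. Two distinct indices of $J_f$ conflict, as otherwise their families would share a set of $f$. On the other hand, $z_\ell$ causes at most $a_\ell^2/2$ ordered conflicting pairs. As there are $d$ indices and $d$ fibres, we obtain
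$$\sum_{j=1}^d(2^{a_j}-1)=\sum_f(|J_f|-1)=\sum_f\sum_{j\in J_f}2^{-a_j}(|J_f|-1)\leqslant\sum_{j=1}^dc_j\leqslant\sum_{\ell=1}^d\frac{a_\ell^2}2.$$
But $2^a-1\geqslant a^2/2$ for every integer $a\geqslant0$, strictly so when $a\geqslant1$. This contradicts Claim~\ref{clm:positive}.
\end{proof}

\section{Lower bound on the number of neighbourhoods}\label{sec:lower}

To match Theorem~\ref{thm:upper}, each $P_j$ has to contain a vertex of $X$, and $Q_1,Q_2$ have to contribute as well. We achieve this by placing edges between vertices outside $X$. A general lemma chooses these edges, so that only a contraction sequence on $X$ remains to be described.

A \emph{$d$-scheme} on a set $X$ of size $k$ is a sequence $H_1,\dots,H_k$ of trigraphs with red degrees at most $d$, where $V(H_1)=X$ and $H_{i+1}$ is obtained from $H_i$ by performing one contraction and then making any further pairs red. The trigraph $H_1$ may have red edges. We regard the vertices of $H_i$ as the parts of a partition of $X$. By the contraction rule:
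\begin{itemize}
\item[$(*)$] if $PP'$ is a black edge (a non-edge) of $H_i$ and $j\leqslant i$, then any two parts $R\subseteq P$ and $R'\subseteq P'$ of $H_j$ form a black edge (a non-edge) of $H_j$.
\end{itemize}
A set $S\subseteq X$ is \emph{available at $P$ in $H_i$} if it is a union of parts of $H_i$, contains every black neighbour of $P$, and avoids every other part forming a non-edge with $P$. Thus $S$ is arbitrary on $P$ and on its red neighbours, and $2^{s+1}$ sets are available at a part of red degree $s$.

\begin{lemma}\label{lem:scheme}
For every $d$-scheme on $X$, there is a graph of twin-width at most $d$ in which every available set is an $X$-neighbourhood.
\end{lemma}

\begin{proof}
Start with the graph on $X$ formed by the black edges of $H_1$. Add one vertex for each triple $(i,P,S)$ such that $S$ is available at $P$ in $H_i$, and call $i$ its \emph{index}. Order the vertices with $X$ first and the others by non-decreasing index. Give every vertex $u$ an \emph{anchor} $\alpha(u)\in X$, with $\alpha(u)=u$ if $u\in X$, and $\alpha(u)\in P$ if $u=(i,P,S)$. Join $v=(i,P,S)$ to an earlier vertex $u$ exactly when $\alpha(u)\in S$. In particular, $N(v)\cap X=S$.

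We contract this graph in rounds $i=1,\dots,k$. In round $i$, the vertices of index $i$ are processed in order, each being merged into the part containing its anchor. Then, if $i<k$, we perform the contraction prescribed by the scheme. The vertices of $X$ count as processed from the start. During round $i$, every unprocessed vertex is a singleton, and the other parts are the sets
$$\widehat P=\{u\mid u\text{ is processed and }\alpha(u)\in P\},\qquad P\in V(H_i).$$

An unprocessed vertex $(j,R,S)$ comes after all processed vertices and has $j\geqslant i$. So $S$ is a union of parts of $H_i$, and this vertex is adjacent to all or none of each $\widehat P$. It therefore has no red edge.

Now suppose that $PP'$ is not red in $H_i$. Let $u\in\widehat P$ and $u'\in\widehat{P'}$, with $u$ later than $u'$, say. We check that $uu'$ is an edge if and only if $PP'$ is black. If $u\in X$, then $u'\in X$ and this follows from $(*)$. Otherwise $u=(j,R,S)$ with $j\leqslant i$ and $R\subseteq P$. Let $R'\subseteq P'$ be the part of $H_j$ containing $\alpha(u')$. By $(*)$ and the availability of $S$, we have $R'\subseteq S$ if $PP'$ is black, and $R'\cap S=\emptyset$ otherwise, as required.

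Hence $\widehat P\widehat{P'}$ can be red only if $PP'$ is red in $H_i$, and we have a $d$-sequence.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $d\geqslant0$ and $k\geqslant1$, we have $\nu(d,k)\geqslant U(d,k)-2^d$. If $k\leqslant k_0$ or $d\leqslant1$, then $\nu(d,k)=U(d,k)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:scheme} and Theorem~\ref{thm:upper}, it suffices to construct $d$-schemes with enough available sets.

A \emph{core} is a trigraph consisting of a red clique $K$ on $d+1$ vertices and a set $M$ of $m-1$ pairwise non-adjacent vertices without red edges, such that every subset of $M$ is the black neighbourhood of some vertex of $K$. Cores exist because $2^{m-1}\leqslant d+1$. A core has $k_0$ vertices.

\begin{claim}\label{clm:core}
In a core, all $2^{k_0}$ unions of parts are available. Moreover, a core can be contracted to one vertex with all red degrees at most $d$.
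\end{claim}
\claimproof
A union $S$ of parts is available at a vertex of $K$ whose black neighbourhood is $S\cap M$.

Choose $u\in K$ with no black neighbour and, for each $\mu\in M$, a vertex $u_\mu\in K$ whose only black neighbour is $\mu$. Contract the vertices $u_\mu$ into $u$ one at a time. At each step, $u$ loses a red neighbour in $K$ and gains the red neighbour $\mu$. The other red degrees in $K$ decrease, and those in $M$ are at most $1$ (note that $M=\emptyset$ if $d=0$). Afterwards only $d+1$ vertices remain, so any further contractions will do.~\smallqed

Thus a set of size $k_0$ can be shattered, and then so are its subsets. This settles the case $k\leqslant k_0$, and we now assume $k>k_0$.

When a scheme contracts two parts, call a set \emph{split} if it contains exactly one of them. The \emph{gain} of the contraction is the number of split sets available just before it. A split set is not a union of parts in any later trigraph. So the sets counted by different gains are distinct from each other and from all sets available later. Below, $X_i$ denotes $\{x_1,\dots,x_i\}$.

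\medskip\noindent\emph{The cases $d=0$ and $d=1$.} Let $X=X_k$, and contract $X_i$ with $x_{i+1}$ for $i=1,\dots,k-1$. The last trigraph has two available sets.

For $d=0$, we use no edges. Each contraction gains $X_i$ and $\{x_{i+1}\}$, for a total of $2k=U(0,k)$.

For $d=1$, the $i$th trigraph is the path $X_i,x_{i+1},\dots,x_k$, with its first edge red and the others black. The following split sets are available:
\begin{itemize}
\item $X_i$ and $\{x_{i+1}\}$, at $X_i$;
\item $X_i\cup\{x_{i+2}\}$ and $\{x_{i+1},x_{i+2}\}$, at $x_{i+1}$, if $i\leqslant k-2$;
\item $\{x_{i+1},x_{i+3}\}$ and $\{x_{i+1},x_{i+2},x_{i+3}\}$, at $x_{i+2}$, if $i\leqslant k-3$.
\end{itemize}
The total is $6(k-3)+4+2+2=U(1,k)$.

\medskip\noindent\emph{The case $d\geqslant2$.} Let $p=k-k_0$, and let $X$ be the disjoint union of $X_p$, $\{y\}$, $Z=\{z_1,\dots,z_d\}$ and a set $M$ of size $m-1$. Choose \emph{labels} $(M_j,e_j)$ for $0\leqslant j\leqslant d$, with $M_j\subseteq M$ and $e_j\in\{0,1\}$, such that:
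\begin{enumerate}[(i)]
\item every subset of $M$ occurs among $M_0,\dots,M_d$;
\item the labels are pairwise distinct;
\item if $d$ is odd, then $M_1$ and $M_2$ each occur only once among $M_0,\dots,M_d$.
\end{enumerate}
For even $d$, this is possible since $2^{m-1}\leqslant d+1\leqslant2^m$. For odd $d$, we must distribute the other $2^{m-1}-2$ subsets over $d-1$ indices, using each once or twice. This is possible since parity gives $d+3\leqslant2^m$, and hence $2^{m-1}-2\leqslant d-1\leqslant2(2^{m-1}-2)$.

Define a graph $G_0$ on $X$ as follows. Join $z_j$ to all of $M_j$, and also to $y$ if $e_j=1$. Join each $x_i$ to all of $M_0$, and also to $y$ if $e_0=1$. Finally, join $y$ to all of $M_0$.

We also fix a set $L$ of pairs of $Z$. If $d$ is even, $L$ is a perfect matching of $Z$. If $d$ is odd, $L$ consists of $z_1z_2$, $z_1z_3$ and a perfect matching of $\{z_4,\dots,z_d\}$.

For $1\leqslant i\leqslant p$, the parts of $H_i$ are $X_i$ and singletons. Its red edges are listed below, and every other pair is a black edge or a non-edge as in $G_0$.
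\begin{itemize}
\item For $i<p$, the red edges are the pairs of $Z$ outside $L$, all pairs between $\{X_i,x_{i+1}\}$ and $Z$, and also $z_1y$ if $d$ is odd. We contract $X_i$ with $x_{i+1}$.
\item In $H_p$, the red edges are all pairs within $\{X_p\}\cup Z$, except that for odd $d$ the pair $z_1z_2$ is replaced by the two pairs $z_1y$ and $z_2y$. We contract $X_p$ with $y$, and make $z_1z_2$ red if it is not red yet.
\end{itemize}
The vertices $x_i$ have the same neighbourhood in $G_0$, and every red edge left by the $i$th contraction is listed in $H_{i+1}$ when $i<p$. So $H_1,\dots,H_p$ follow the rules of a scheme. As $X_p$ and $y$ have the same neighbourhood in $M$, the trigraph $H_{p+1}$ is a core, by (i). We complete the scheme using Claim~\ref{clm:core}.

For $i<p$, the $d+2$ parts $X_i,x_{i+1},z_1,\dots,z_d$ have red degree exactly $d$ in $H_i$. Indeed, $z_j$ has two red neighbours outside $Z$ and $d-2$ in $Z$, except that for odd $d$ the vertex $z_1$ has three outside $Z$ and $d-3$ in $Z$. In $H_p$, the $d+1$ parts $X_p,z_1,\dots,z_d$ have red degree exactly $d$. In all these trigraphs, $y$ has red degree at most $2\leqslant d$ and the remaining parts have no red edge. We thus have a $d$-scheme.

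Each of the parts of red degree $d$ just listed is $X_i$, $x_{i+1}$ or a red neighbour of $X_i$. So exactly half of the $2^{d+1}$ sets available at it are split. We check that different parts give different split sets.

A set available at $z_j$ meets $M$ in $M_j$. It contains $y$ exactly when $e_j=1$, unless $z_jy$ is red, in which case $M_j$ alone identifies $j$ by (iii). Likewise, the sets available at $X_i$, and at $x_{i+1}$ when $i<p$, follow the label $(M_0,e_0)$. By (ii), it only remains to compare $X_i$ with $x_{i+1}$ for $i<p$. These parts are non-adjacent, so a split set available at $X_i$ contains $X_i$, while one available at $x_{i+1}$ does not.

Hence each of the first $p-1$ contractions gains at least $(d+2)2^d$, and the next one gains at least $(d+1)2^d$. Adding the sets of the core, we get at least
$$(p-1)(d+2)2^d+(d+1)2^d+2^{k_0}=U(d,k)-2^d$$
available sets.
\end{proof}

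\begin{corollary}
For every $d\geqslant1$, the maximum VC dimension of a graph of twin-width at most $d$ is $d+\lceil\log(d+2)\rceil$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives a shattered set of size $k_0$. We have $\nu(d,k_0+1)<2^{k_0+1}$ by Theorem~\ref{thm:upper} if $d+2<2^m$, and by Proposition~\ref{prop:strict} if $d+2=2^m$.
\end{proof}

\section{Bounds on the number of $r$-neighbourhoods}\label{sec:balls}

The argument of Section~\ref{sec:upper} does not extend directly to $G^r$, because two vertices of one part may be distinguished by vertices at large red distance. Instead, we grow $r$ nested sets around $X$ along the contraction sequence, and describe each vertex just before it enters the largest one. The description uses only a red ball of radius $r$, in the spirit of the local types of Gajarsk\'y, Pilipczuk, Przybyszewski and Toru\'nczyk~\cite{types}.

Let $b_s=1+d\sum_{j=0}^{s-1}(d-1)^j$. This bounds the size of a ball of radius $s$ in a graph of maximum degree at most $d$.

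\begin{theorem}\label{thm:rupper}
Let $d,r,k\geqslant1$ and $B=b_r+2\sum_{s=1}^{r-1}b_s$. Then $\nu_r(d,k)\leqslant(2d+4)^r2^Bk$. If $d\geqslant3$, then $B\leqslant\left(\frac d{d-2}\right)^2(d-1)^r$.
\end{theorem}

\begin{proof}
Fix a graph $G$, a $d$-sequence $\mathcal P_1,\dots,\mathcal P_n$ of $G$, and a set $X$ of $k$ vertices. For each time $t$ we define sets $W_0^t\subseteq\dots\subseteq W_r^t$, starting with $W_0^t=X$. Given $W_i^t$, an \emph{$i$-class at time $t$} is a non-empty set $P\cap W_i^t$ with $P\in\mathcal P_t$. We obtain $W_{i+1}^t$ by adding to $W_i^t$ every vertex outside it that has both a neighbour and a non-neighbour in some $i$-class at time $t$.

We have $W_i^1=X$ for all $i$, since the classes at time $1$ are singletons. By induction on $i$, we also have $W_i^{t-1}\subseteq W_i^t$, and each $i$-class at time $t-1$ is contained in one at time $t$.

A pair $(t,P)$ with $t\geqslant2$ and $P\in\mathcal P_t$ is an \emph{$i$-arrival} if $P$ meets $W_i^t\setminus W_i^{t-1}$. Let $\beta_i$ be the number of $i$-arrivals, so that $\beta_0=0$.

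\begin{claim}\label{clm:arrivals}
We have $k+2\beta_r\leqslant(2d+3)^rk$.
\end{claim}
\claimproof
Fix $i<r$. For $t\geqslant2$ and $P\in\mathcal P_t$, call $(t,P)$ \emph{new} if $P\cap W_i^t$ is non-empty and is not an $i$-class at time $t-1$. A new pair is an $i$-arrival, or comes from merging two parts that both meet $W_i^{t-1}$. The number of $i$-classes starts at $k$, drops by one with each such merge, and rises by at most one with each $i$-arrival. So there are at most $k+\beta_i$ such merges, and at most $k+2\beta_i$ new pairs.

Let $(t,P')$ be an $(i+1)$-arrival, and take $v\in P'\cap(W_{i+1}^t\setminus W_{i+1}^{t-1})$. If $v\in W_i^t$, then $(t,P')$ is new, because $v\notin W_i^{t-1}$. Otherwise $v$ has a neighbour and a non-neighbour in some class $P\cap W_i^t$. This is not an $i$-class at time $t-1$, because $v\notin W_{i+1}^{t-1}$. So $(t,P)$ is new, and $P'$ is $P$ or a red neighbour of $P$.

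It follows that $\beta_{i+1}\leqslant(d+1)(k+2\beta_i)$. Hence $k+2\beta_{i+1}\leqslant(2d+3)(k+2\beta_i)$, and the claim follows.~\smallqed

\begin{claim}\label{clm:local}
For every $t$ and $P\in\mathcal P_t$, the vertices of $P\setminus W_r^t$ have at most $2^B$ distinct $X$-neighbourhoods in $G^r$.
\end{claim}
\claimproof
All parts, classes and red distances refer to time $t$, and $\dist$ is the distance in $G$. For $v\in P\setminus W_r^t$, record the answers to the following questions.
\begin{enumerate}[(a)]
\item For $1\leqslant s<r$ and each part $A$ at red distance at most $s$ from $P$: is $\dist(v,A)\leqslant s$?
\item For $0\leqslant i<r$ and each $i$-class $C$ whose part is at red distance at most $r-i$ from $P$: is $v$ at distance at most $r-1-i$ from a vertex adjacent to all of $C$?
\end{enumerate}
There are at most $\sum_{s=1}^{r-1}b_s+\sum_{s=1}^rb_s=B$ questions. Let $v,v'\in P\setminus W_r^t$ give the same answers, and let $x\in X$ satisfy $\dist(v,x)\leqslant r$. By symmetry, it suffices to show that $\dist(v',x)\leqslant r$. Take a path $x=u_0,u_1,\dots,u_\ell=v$ with $\ell\leqslant r$.

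Suppose first that some edge $u_ju_{j+1}$ joins two distinct parts forming a black edge, and take $j$ largest. The part $A$ containing $u_{j+1}$ is at red distance at most $s=\ell-j-1$ from $P$, and $\dist(v,A)\leqslant s$. Then $\dist(v',A)\leqslant s$, by (a) if $s\geqslant1$, and because $A=P$ if $s=0$. As $u_j$ is adjacent to all of $A$, we get $\dist(v',x)\leqslant s+1+j\leqslant r$.

Otherwise, the part containing $u_i$ is at red distance at most $\ell-i$ from $P$, for every $i$. Since $u_0\in W_0^t$ and $u_\ell\notin W_\ell^t$, there is an $i<\ell$ with $u_i\in W_i^t$ and $u_{i+1}\notin W_{i+1}^t$. Let $C$ be the $i$-class containing $u_i$. The vertex $u_{i+1}$ has a neighbour in $C$ and is not in $W_{i+1}^t$, so it is adjacent to all of $C$. Hence $v$ answers yes to question (b) for $i$ and $C$, and so does $v'$. This gives $\dist(v',u_i)\leqslant r-i$, and thus $\dist(v',x)\leqslant r$.~\smallqed

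To each $v\notin X$, assign the pair $(t,P)$, where $t$ is the last time with $v\notin W_r^t$ and $P\in\mathcal P_t$ contains $v$. Either $t=n$ and $P=V(G)$, or $P\subseteq P'$ for an $r$-arrival $(t+1,P')$. A part $P'$ contains at most two parts of the previous partition, so at most $2\beta_r+1$ pairs are assigned. Counting the vertices of $X$ separately, the two claims bound the number of $X$-neighbourhoods in $G^r$ by
$$k+(2\beta_r+1)2^B\leqslant\big((2d+3)^rk+1\big)2^B\leqslant(2d+4)^r2^Bk.$$

Finally, for $d\geqslant3$ we have $b_s\leqslant\frac d{d-2}(d-1)^s$ and $\sum_{s=1}^{r-1}(d-1)^s\leqslant\frac{(d-1)^r}{d-2}$. Therefore $B\leqslant\frac d{d-2}\left(1+\frac2{d-2}\right)(d-1)^r=\left(\frac d{d-2}\right)^2(d-1)^r$.
\end{proof}

For the lower bound we fold many trees onto one red tree. Berg\'e, Bonnet and D\'epr\'es~\cite{BBD} used a similar folding of paths to bound the twin-width of long subdivisions.

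\begin{proposition}\label{prop:rlower}
Let $d\geqslant3$, $r\geqslant1$ and $D=d(d-2)^{r-1}$. Then $\nu_r(d,k)\geqslant(2^D-1)\lfloor k/D\rfloor$ for every $k$.
\end{proposition}

\begin{proof}
Let $T$ be the rooted tree with all leaves at depth $r$, in which the root has $d$ children and every other internal node has $d-2$ children. Its set $Y$ of leaves has size $D$. We build a graph $G$ containing $Y$. For each non-empty $S\subseteq Y$, add a copy $T_S$ of $T-Y$, and join each $x\in S$ to the copy of its parent in $T_S$.

Every edge of $G$ joins two consecutive depths. A path of length at most $r$ from the root of $T_S$ to $Y$ must therefore descend at every step, and it stays in $T_S$ until its last edge. So the $Y$-neighbourhood of this root in $G^r$ is exactly $S$.

We show that $G$ has twin-width at most $d$. For each internal node $u$ of $T$ we maintain a part $A_u$, which initially consists of the copy of $u$ in one fixed $T_S$. We process the other trees $T_S$ one after another. Within each, we merge the copy of $u$ into $A_u$, in order of non-increasing depth of $u$.

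At any moment, $A_u$ has edges only to the parts of the children of $u$, to the part of its parent, and possibly to the unmerged copy of its parent in the current tree. This makes at most $d$ parts, whether or not $u$ is the root. An unmerged vertex of a tree $T_S$ has degree at most $d$ in $G$. A vertex $x\in Y$ can have a red edge only to $A_u$, where $u$ is its parent, since its other neighbours are singletons. So all red degrees are at most $d$.

At the end, the black and red edges together form a copy of $T$. Repeatedly contracting a leaf into its parent keeps all degrees at most $d$, and completes the $d$-sequence.

It remains to take $\lfloor k/D\rfloor$ disjoint copies of $G$. We let $X$ be the union of their sets $Y$, padded with isolated vertices to size $k$.
\end{proof}

\begin{corollary}
If $d\to\infty$, $1\leqslant r=o(d)$ and $k\geqslant d^r$, then $\nu_r(d,k)=2^{(1+o(1))d^r}k$.
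\end{corollary}

\begin{proof}
Proposition~\ref{prop:rlower} gives $\nu_r(d,k)\geqslant2^Dk/(4D)$, with $D=(1-o(1))d^r$. Theorem~\ref{thm:rupper} gives $\log(\nu_r(d,k)/k)\leqslant r\log(2d+4)+(1+O(1/d))d^r=(1+o(1))d^r$.
\end{proof}

\section{Conclusion}\label{sec:conclu}

For graphs of twin-width at most $d$, we have found the exact growth rate $(d+2)2^d$ of the neighbourhood complexity and the exact maximum VC dimension. We have not determined the error term $\varepsilon(d,k)=U(d,k)-\nu(d,k)$ for $d\geqslant2$ and $k>k_0$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, it is non-decreasing in $k$ and at most $2^d$, so it is eventually constant. Proposition~\ref{prop:strict} shows that this constant can be positive, and its proof suggests that the value depends on how tightly certain subcubes can be packed.

For $r$-neighbourhoods, our bounds give the leading term of the exponent as $d$ grows. When $d\geqslant4$ is fixed and $r$ grows, they place $\log\sup_k(\nu_r(d,k)/k)$ between constant multiples of $(d-2)^r$ and $(d-1)^r$, and the correct base is open. For $d\leqslant2$, Theorem~\ref{thm:rupper} gives $\nu_r(d,k)\leqslant2^{O(r^2)}k$. Twin-width~$3$ is thus the only case in which we do not know whether the dependence on $r$ is doubly exponential.

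\begin{thebibliography}{99}

\bibitem{Beaudou} L.~Beaudou, J.~Bok, F.~Foucaud, D.~A. Quiroz and J.-F. Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895.

\bibitem{BBD} P.~Berg\'e, \'E.~Bonnet and H.~D\'epr\'es. Deciding twin-width at most 4 is NP-complete. \emph{ICALP 2022}. arXiv:2112.08953.

\bibitem{Berthe} G.~Berthe, F.~Foucaud, T.~Lehtil\"a and A.~Parreau. Neighbourhood complexity and identification problems for graphs of bounded treewidth and pathwidth. arXiv:2607.16889.

\bibitem{BG} M.~Bonamy and C.~Geniet. $\chi$-boundedness and neighbourhood complexity of bounded merge-width graphs. arXiv:2504.08266.

\bibitem{BFLP} \'E.~Bonnet, F.~Foucaud, T.~Lehtil\"a and A.~Parreau. Neighbourhood complexity of graphs of bounded twin-width. \emph{European Journal of Combinatorics}, 115:103772, 2024.

\bibitem{kernels} \'E.~Bonnet, E.~J. Kim, A.~Reinald, S.~Thomass\'e and R.~Watrigant. Twin-width and polynomial kernels. \emph{Algorithmica}, 84, 2022.

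\bibitem{tww1} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{Journal of the ACM}, 69(1), 2022.

\bibitem{types} J.~Gajarsk\'y, Mi.~Pilipczuk, W.~Przybyszewski and S.~Toru\'nczyk. Twin-width and types. \emph{ICALP 2022}. arXiv:2206.08248.

\bibitem{JP} H.~Jacob and Ma.~Pilipczuk. Bounding twin-width for bounded-treewidth graphs, planar graphs, and bipartite graphs. \emph{WG 2022}. arXiv:2201.09749.

\bibitem{JR} G.~Joret and C.~Rambaud. Neighborhood complexity of planar graphs. \emph{Combinatorica}, 44:1115--1148, 2024.

\bibitem{Przy} W.~Przybyszewski. Distal combinatorial tools for graphs of bounded twin-width. arXiv:2202.04006.

\bibitem{SZZ} J.~Sylvester, V.~Zamaraev and M.~Zhukovskii. Small classes have linear neighbourhood complexity. arXiv:2611.15299.

\end{thebibliography}

\end{document}
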